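\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\partial}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\wt}{wt}

\begin{document}
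\title[Mirror Symmetry for Cusp Singularities]{Mirror Symmetry for Cusp Singularities via a Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Shiraishi and Takahashi which identifies the Frobenius manifold of a cusp singularity with the quantum cohomology of an orbifold projective line with three orbifold points. Instead of reconstructing both sides from the WDVV equations, we obtain the universal unfolding and its primitive form directly from the quantum connection, by a Fourier transform in three variables.
\end{abstract}
\maketitle

\section{Introduction}

A primitive form in the sense of K.~Saito \cite{ks} makes the base of the universal unfolding of an isolated hypersurface singularity into a Frobenius manifold, and M.~Saito \cite{ms1} proved that primitive forms always exist. For cusp singularities, the resulting Frobenius manifolds also arise in Gromov--Witten theory.

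For positive integers $A=(a_1,a_2,a_3)$, put
\[
\mu_A:=a_1+a_2+a_3-1,\qquad \chi_A:=\frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1.
\]
Throughout the paper we assume $\chi_A<0$, so that $a_i\ge2$ for all $i$. For each $q\in\CC\setminus\{0\}$, the polynomial
\begin{equation}
f_A(\bx):=x_1^{a_1}+x_2^{a_2}+x_3^{a_3}-q^{-1}x_1x_2x_3
\end{equation}
has a cusp singularity at the origin. Let $F_A$ be its universal unfolding and $\zeta_A$ its normalized primitive form (Definition~\ref{def:zeta}). Let $\PP^1_A$ be the projective line with three orbifold points of orders $a_1,a_2,a_3$. We first recover $F_A$ from $\PP^1_A$:

\begin{thm*}[Theorem~\ref{thm:GM}]
After a formal change of parameters, the big quantum connection of $\PP^1_A$ is isomorphic to the Gau\ss--Manin connection of $F_A$.
\end{thm*}

We then show that this isomorphism takes every primitive form to a constant multiple of the unit. This yields the main theorem of Shiraishi--Takahashi \cite[Theorem~4.1]{st}:

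\begin{thm*}[Theorem~\ref{thm:mirror}]
The Frobenius manifold of the pair $(f_A,\zeta_A)$ is isomorphic to the Frobenius manifold given by the Gromov--Witten theory of $\PP^1_A$.
\end{thm*}

The proof in \cite{st}, which is the only one we know of, extends the Gau\ss--Manin connection and the higher residue pairing to $q=0$, verifies six conditions, and applies the uniqueness theorem of Ishibashi--Shiraishi--Takahashi \cite{ist1}. That theorem is proved by a long case analysis of the WDVV equations. We use none of these steps, and no result of \cite{st} or \cite{ist1}. Amorim--Cho--Hong--Lau \cite{achl} identify the quantum cohomology with a Jacobian ring by Floer theory, as a ring only. For $\chi_A\ge0$, see \cite{mt,r,ist2,sat}.

The idea is as follows. Let $\tau_1,\tau_2,\tau_3$ be the coordinates of the twisted sectors of ages $1/a_1,1/a_2,1/a_3$. The single invariant which counts the identity map of $\PP^1_A$ forces the spectral cover of the quantum cohomology to be smooth. If we exchange the roles of $\tau_i$ and of the covariant derivative along $\tau_i$, the quantum connection therefore becomes a flat connection \emph{of rank one}. By the Poincar\'e lemma such a connection is given by one function, and this function contains both $F_A$ and $\zeta_A$.

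At the level of products, this is the method of generating functions of H\"ormander and Arnold. Hertling \cite[Theorem~5.6]{h} used it to characterize the F-manifolds of singularities, and Manin \cite{ma} asked which quantum cohomologies have smooth spectral covers. Its lift to connections is an elementary formal version of the theory of simple holonomic systems \cite{skk}. It is close in spirit to Iritani's construction of toric mirrors from shift operators \cite{i}. Subsection~\ref{ss:normal} follows Arnold's method for normal forms \cite{a}. The induction in Proposition~\ref{prop:flat} reproves the known uniqueness of extensions of good sections (see \cite[Theorem~1]{ms2}).

\section{Notations and Terminologies}

We write $\mu:=\mu_A$ and $d\bx:=dx_1\wedge dx_2\wedge dx_3$, and we fix $q\ne0$.

\subsection{Universal unfolding}
Let $M$ be the germ of $\CC^{\mu}$ at the point $(\bs,s_\mu)=(\mathbf 0,q)$, where $\bs=(s_1,s_{i,j})$. The universal unfolding of $f_A$ over $M$ is
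\begin{equation}
F_A(\bx;\bs,s_\mu):=s_1+\sum_{i=1}^3\Big(x_i^{a_i}+\sum_{j=1}^{a_i-1}s_{i,j}x_i^j\Big)-s_\mu^{-1}x_1x_2x_3 .
\end{equation}
The Kodaira--Spencer map $\delta\mapsto[\delta F_A]$ identifies vector fields on $M$ with elements of the relative Jacobian ring. This defines a product of vector fields, its unit $e$, and the Euler vector field $E$, which corresponds to $[F_A]$.

\subsection{Filtered de Rham cohomology and Gau\ss--Manin connection}
Let $(\cO,\m)$ be a ring of formal power series over $\CC$. Let $F\in\cO[[\bx]]$ be such that $F\bmod\m$ has an isolated critical point at the origin. Put $\Jac(F):=\cO[[\bx]]/(\p_{x_1}F,\p_{x_2}F,\p_{x_3}F)$ and
\[
\cH_F^{(0)}:=\cO[[\bx,u]]\,d\bx\Big/\sum_{i=1}^3(u\p_{x_i}+\p_{x_i}F)\,\cO[[\bx,u]]\,d\bx .
\]
Since the $\p_{x_i}F$ form a regular sequence modulo $\m$, the $\cO[[u]]$-module $\cH_F^{(0)}$ is free of finite rank (cf.\ \cite[Proposition~1.2]{ms2}). Its reduction modulo $u$ is $\Jac(F)\,d\bx$. The Gau\ss--Manin connection on $\cH^{(0)}_F[u^{-1}]$ is given by
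\begin{align*}
\nabla_\delta[g\,d\bx]&:=[(\delta g+u^{-1}(\delta F)g)\,d\bx],\\
\nabla_{u\p_u}[g\,d\bx]&:=[(u\p_ug-u^{-1}Fg)\,d\bx],
\end{align*}
where $\delta$ is a derivation of $\cO$. These objects and the Kodaira--Spencer map are invariant under changes of the coordinates $\bx$ over $\cO$. We regard holomorphic objects on $M$ as formal ones by Taylor expansion.

\subsection{Primitive form}
There exists a primitive form $\zeta=[g\,d\bx]$ for $F_A$ \cite{ms1}. Every primitive form makes $M$ a holomorphic Frobenius manifold \cite{ks,kst}, with the above product, unit and Euler vector field, and with the flat metric
\begin{equation}\label{eq:metric}
\eta_\zeta(\delta,\delta'):=-\Res\begin{bmatrix}\delta F_A\cdot\delta'F_A\cdot (g|_{u=0})^2\,d\bx\\ \p_{x_1}F_A,\ \p_{x_2}F_A,\ \p_{x_3}F_A\end{bmatrix}.
\end{equation}
The sign is the one chosen in \cite{st}. In particular, $e$ is flat, and $e$ and $\eta_\zeta$ are eigenvectors of $\Lie_E$.

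Let $\delta_1,\dots,\delta_\mu$ be a flat frame and put $\omega_\alpha:=u\nabla_{\delta_\alpha}\zeta$. Of the axioms of a primitive form we need only the following, where $\cO$ is the completed local ring of $M$:
\begin{enumerate}
\item[(a)] the $\omega_\alpha$ form an $\cO[[u]]$-basis of $\cH^{(0)}_{F_A}$, and $u\nabla_e\zeta=\zeta$;
\item[(b)] $u\nabla_\delta\omega_\alpha\in\sum_\beta\cO\,\omega_\beta$ for every vector field $\delta$;
\item[(c)] $\nabla_{u\p_u}\omega_\alpha\in\sum_\beta(\cO+u^{-1}\cO)\,\omega_\beta$;
\item[(d)] $\nabla_{u\p_u+E}\,\zeta=r\zeta$ for some $r\in\CC$.
\end{enumerate}
The value $g(0)$ of $g$ at $\bx=\mathbf 0$, $u=0$ over the base point depends only on $\zeta$. It is non-zero by (a).

\begin{defn}\label{def:zeta}
We denote by $\zeta_A$ any primitive form with $g(0)=q^{-1}$.
\end{defn}

The normalization imposed in \cite{st} implies this one (see also Remark~\ref{rem:norm}). We shall see that $\zeta_A$ is unique.

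\subsection{Quantum cohomology of $\PP^1_A$}
We refer to \cite{agv,cr} for orbifold Gromov--Witten theory. The space $H:=H^*_{orb}(\PP^1_A,\CC)$ has a basis consisting of the unit $e=\p_1$, the twisted sectors $\p_{i,j}$ of age $j/a_i$ $(1\le j<a_i)$ at the orbifold points $p_i$, and the point class $\p_\mu$. We identify these classes with the vector fields of the dual coordinates $t_1,t_{i,j},t_\mu$. Up to symmetry, the non-zero values of the Poincar\'e pairing are $\eta(e,\p_\mu)=1$ and $\eta(\p_{i,j},\p_{i,a_i-j})=1/a_i$. The Euler vector field is
\[
E=t_1\p_1+\sum_{i,j}\frac{a_i-j}{a_i}\,t_{i,j}\p_{i,j}+\chi_A\p_\mu .
\]
Put
\[
\bt:=(t_1,t_{i,j}),\quad Q:=e^{t_\mu},\quad \Lambda:=\CC[[\bt,Q]],\quad \tau_i:=t_{i,1},\quad \xi_i:=\p_{i,1}.
\]
By the unit and divisor axioms, the genus zero potential $\cF$ lies in $\frac12t_1^2t_\mu+\Lambda$. Its third derivatives do not depend on $t_1$, and they define the quantum product $\circ$ on $H\otimes\Lambda$.

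Let $L$ be the abelian group generated by $\vec x_1,\vec x_2,\vec x_3,\vec c$ with the relations $a_i\vec x_i=\vec c$, as in \cite{gl}. We assign \emph{degrees} in $L$ by
\begin{gather*}
\deg x_i=\vec x_i,\quad \deg t_1=\vec c,\quad \deg t_{i,j}=(a_i-j)\vec x_i,\quad \deg Q=\vec x_1+\vec x_2+\vec x_3-\vec c,\\
\deg e=0,\quad \deg\p_{i,j}=j\vec x_i,\quad \deg\p_\mu=\vec c .
\end{gather*}

\begin{lem}\label{lem:GW}
The following hold.
\begin{enumerate}
\item[(i)] At $\bt=\mathbf 0$, $Q=0$, we have $\xi_i^{\,j}=\p_{i,j}$ for $1\le j<a_i$ and $a_i\xi_i^{a_i}=\p_\mu$.
\item[(ii)] The products $\xi_i\circ\xi_k$ $(i\ne k)$ and $\xi_i\circ\p_\mu$ are divisible by $Q$.
\item[(iii)] The coefficient of $\tau_1\tau_2\tau_3Q$ in $\cF$ is $1$.
\item[(iv)] The product $\circ$ is $L$-graded.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) describes the Chen--Ruan product. Statement (ii) holds because a constant map cannot meet both $p_i$ and $p_k$, and because $\p_\mu\cF\equiv\frac12t_1^2 \bmod Q$. The only stable map counted in (iii) is the identity of $\PP^1_A$, which is unobstructed and has no automorphisms.

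Suppose that $Q^d\prod t_{i,j}^{n_{i,j}}$ occurs in $\cF$. The Riemann--Roch theorem for twisted curves, applied to the pull-back of the line bundle of degree $1/a_i$ defined by $p_i$, gives $d\equiv\sum_j jn_{i,j}\bmod a_i$. The dimension formula gives $d\chi_A+\sum n_{i,j}(1-j/a_i)=2$. Hence the monomial has degree $2\vec c$. Since $\eta$ pairs classes whose degrees add up to $\vec c$, we obtain (iv).
\end{proof}

The \emph{weight} $\wt$ is the image of the degree under $L\to\QQ$, $\vec c\mapsto1$. The word \emph{homogeneous} refers to the weight. The variables $\bx,\bt$ have positive weights, while $\wt Q=\chi_A<0$. As the weights in $H$ are at most $1$,
\begin{equation}\label{eq:vanish}
\text{elements of $H\otimes\Lambda$ of weight greater than $1$ vanish at $\bt=\mathbf 0$.}
\end{equation}
In particular, elements of positive weight are nilpotent at $\bt=\mathbf 0$.

We work at the base point $\bt=\mathbf 0$, $t_\mu=\log q$, and from now on we put
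\[
\cO:=\CC[[\bt,\,t_\mu-\log q]],\qquad \cT:=H\otimes\cO .
\]
In a homogeneous element of $\Lambda[[\bx]][Q^{-1}]$, each monomial in $\bx,\bt$ occurs with at most one power of $Q$, and each power of $Q$ occurs with finitely many monomials. Such an element thus belongs to $\cO[[\bx]]$, and in a fixed weight $Q$-adic convergence implies $(\bx,\bt)$-adic convergence. In particular, $\circ$ is defined on $\cT$. We write $O(Q^m)$ for a homogeneous element of $Q^m\Lambda[[\bx]]$.

\subsection{Quantum connection}
Put $\wt u=1$. On $\cT[[u]]$ we define the operators
\[
D_\delta:=u\delta+\delta\circ\quad(\delta\in\cT),\qquad G:=u\p_u+\Lie_E+1,
\]
where $u\delta$ differentiates the coefficients in the frame $(\p_\alpha)$. The operators $D_{\p_\alpha}$ commute by the WDVV equations. The operator $G$ multiplies a homogeneous element by its weight.

\begin{thm}\label{thm:GM}
There are homogeneous series $s_1,s_{i,j},s_\mu\in\Lambda$, independent of $q$, of the same weights as $t_1,t_{i,j},Q$ and with $s_\mu=Q(1+O(Q))$, which identify $\cO$ with the completed local ring of $M$ in such a way that the following hold.
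\begin{enumerate}
\item[(i)] The two products agree, and so do the two Euler vector fields.
\item[(ii)] There is an $\cO[[u]]$-isomorphism $\cT[[u]]\simeq\cH^{(0)}_{F_A}$ under which
\begin{equation}\label{eq:intertwine}
u\nabla_\delta=D_\delta\quad(\delta\in\cT),\qquad \nabla_{u\p_u+E}=G+r_0
\end{equation}
for some $r_0\in\CC$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:GM}}

Let $t'$ denote the coordinates of $\cO$ other than $\tau_1,\tau_2,\tau_3$, and put $\cR:=\CC[[\bx,t']]$. This is a power series ring in $\mu$ variables, in which $Q$ is a unit.

\subsection{Smoothness of the spectral cover}

\begin{lem}\label{lem:monomial}
Consider a monomial of degree $\vec c$ in the variables $Q,x_i,t_{i,j}$. Let $m\ge 0$ and $n_i$ be the exponents of $Q$ and $\tau_i$. If $m=0$, all the variables in the monomial have the same index $i$. If $m>0$, then $m\ge n_1+n_2+n_3+2$.
\end{lem}
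\begin{proof}
Let $\sum k_i\vec x_i$, with $k_i\ge0$, be the contribution of the remaining variables to the degree. The hypothesis says that the numbers
\[
l_i:=\frac{m+(a_i-1)n_i+k_i}{a_i}
\]
are integers with sum $m+1$. If $m=0$, two of them vanish, as claimed. If $m>0$, all of them are positive, so $l_i<m$. Since $l_i\ge\min(m,n_i)$, we get $n_i<m$, and hence $l_i\ge n_i+1$. Now sum over $i$.
\end{proof}

\begin{prop}\label{prop:smooth}
The $\CC[[t']]$-algebra homomorphism $\cR\to\cT$, $x_i\mapsto\xi_i$, is an isomorphism. The preimage $\phi_i$ of $\tau_ie$ is homogeneous, and
\begin{equation}\label{eq:phi}
\phi_i=Q^{-1}\frac{x_1x_2x_3}{x_i}-w_i+O(Q^2),
\end{equation}
where $w_i\in\CC[t_{i,2},\dots,t_{i,a_i-1}][x_i]$ has the leading term $a_ix_i^{a_i-1}$.
\end{prop}
\begin{proof}
The homomorphism is well defined since the $\xi_i$ are nilpotent modulo $\m$. By Lemma~\ref{lem:GW}\,(i), the elements $e$, $\xi_i^{\,j}$ $(1\le j<a_i)$ and $\xi_1^{a_1}$ form a homogeneous $\Lambda$-basis of $H\otimes\Lambda$, and hence an $\cO$-basis of $\cT$. Expanding in this basis, we get $\xi_2\circ\xi_3=Q\,h(\xi)$, where $h\in\Lambda[\bx]$ has degree $\vec c-\vec x_1$ and does not involve $t_1$. Put $T_i:=Q\tau_i$. Lemma~\ref{lem:monomial}, applied to the terms of $x_1h$, gives
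\begin{equation}\label{eq:relation}
\xi_2\circ\xi_3=b\,T_1+Q\,w_1(\xi_1)+Q^3\rho_1(\xi,T).
\end{equation}
Here $b\in\CC$, the polynomial $w_1=b'x_1^{a_1-1}+\cdots$ involves only $x_1$ and the $t_{1,j}$ with $j\ge2$, and $\rho_1$ is a homogeneous power series in $\bx$, $T_1,T_2,T_3$, $Q$ and the $t_{i,j}$ with $j\ge2$.

To find $b$ and $b'$, set $t_{i,j}=0$ for $j\ge2$ and work modulo $Q^2$. Pairing \eqref{eq:relation} with $\p_\mu$ and using Lemma~\ref{lem:GW}\,(ii), we get $\p_{\tau_2}\p_{\tau_3}\p_\mu\cF\equiv b\,Q\tau_1$. So $b=1$ by Lemma~\ref{lem:GW}\,(iii). Pairing with $\xi_1$ at $\bt=\mathbf 0$, we get $Q\equiv b'Q/a_1$. So $b'=a_1$.

Thus $T_1=\xi_2\circ\xi_3-Qw_1(\xi_1)-Q^3\rho_1(\xi,T)$, and similarly for $T_2$ and $T_3$. Repeated substitution of these three equations into their right hand sides converges $Q$-adically. It gives $\tau_ie=\phi_i(\xi)$ with $\phi_i\in\cR$ as in \eqref{eq:phi}. The $\phi_i$ lie in the maximal ideal, so the image of $\cR$ contains $\cO e$. It also contains the $\xi_i$, so $\cR\to\cT$ is surjective. Finally, $\cT$ is finite and free over $\cO$, so it has Krull dimension $\mu$ and cannot be a proper quotient of $\cR$.
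\end{proof}

\subsection{Fourier transform}

\begin{prop}\label{prop:fourier}
There is $F\in\cO[[\bx]]$ with the following properties.
\begin{enumerate}
\item[(i)] $F-\sum_i\tau_ix_i\in\cR$ and $\p_{x_i}F=\tau_i-\phi_i$. Hence $\Jac(F)=\cR\simeq\cT$ as $\cO$-algebras.
\item[(ii)] This isomorphism sends $[\delta F]$ to $\delta$ for all $\delta\in\cT$, and $[F]$ to $E$.
\item[(iii)] There is an $\cO[[u]]$-isomorphism $\cT[[u]]\simeq\cH_F^{(0)}$ satisfying \eqref{eq:intertwine}.
\end{enumerate}
\end{prop}
\begin{proof}
Put $X_i:=D_{\xi_i}$ and $\n:=(\m,u)\subset\cO[[u]]$. On each quotient $\n^k\cT[[u]]/\n^{k+1}\cT[[u]]$, the operator $X_i$ acts as the sum of the commuting nilpotent operators $u\p_{\tau_i}$ and $\xi_i\circ$. Moreover, the operators $X_i$, $t'$, $u$ commute. Hence the map
\[
\cR[[u]]\longrightarrow\cT[[u]],\qquad g\longmapsto g(X,t',u)\,e
\]
is well defined. It is bijective modulo $u$ by Proposition~\ref{prop:smooth}, so it is bijective. We use it to identify the two spaces.

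Let $t_\beta$ run over $t'$. Let $B_i,B_\beta\in\cR[[u]]$ correspond to $-\tau_ie$ and to $D_{\p_\beta}e=\p_\beta$. The relations $[X_i,\tau_i]=[D_{\p_\beta},t_\beta]=u$ show that
\begin{equation}\label{eq:rankone}
-\tau_i=u\p_{x_i}+B_i,\qquad D_{\p_\beta}=u\p_\beta+B_\beta
\end{equation}
as operators on $\cR[[u]]$. These $\mu$ operators commute, so the form $\sum B_i\,dx_i+\sum B_\beta\,dt_\beta$ is closed. It therefore equals $dS$ for some $S\in\cR[[u]]$.

We have $Ge=0$, $[G,X_i]=X_i/a_i$, $[G,t_\beta]=Et_\beta$ and $[G,u]=u$. So $G$ acts on $\cR[[u]]$ as the derivation
\[
\widetilde E:=u\p_u+E+\sum_i\frac{1}{a_i}x_i\p_{x_i}.
\]
Thus $\widetilde EB_i=(1-1/a_i)B_i$ and $\widetilde EB_\beta=(\wt\p_\beta)B_\beta$, which means that $d(\widetilde ES-S)=0$. Adding a series in $u$ to $S$, we may assume that $\widetilde ES-S=\kappa u$ with $\kappa\in\CC$. Write $S=S_0+uS_1$ with $S_0\in\cR$, and put
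\[
F:=S_0+\sum_i\tau_ix_i,\qquad v:=\exp S_1 .
\]
Then $\widetilde EF=F$ and $\widetilde Ev=\kappa v$. The definitions of $B_i$ and $B_\beta$, read modulo $u$, give (i) and the first half of (ii). The identity $\widetilde EF=F$ gives $[F]=[EF]$, which is the second half.

By (i), $\Jac(F)$ is finite over $\cO$, so $F\bmod\m$ has an isolated critical point. Define
\[
\Psi:\cT[[u]]=\cR[[u]]\longrightarrow\cH_F^{(0)},\qquad g\longmapsto[g\,v\,d\bx].
\]
Directly from the definitions of $\cH^{(0)}_F$ and $\nabla$,
\begin{gather*}
-\tau_i\Psi(g)=\Psi(u\p_{x_i}g+B_ig),\qquad u\nabla_{\xi_i}\Psi(g)=\Psi(x_ig),\\
u\nabla_{\p_\beta}\Psi(g)=\Psi(u\p_\beta g+B_\beta g).
\end{gather*}
By \eqref{eq:rankone}, $\Psi$ carries each $D_{\p_\alpha}$ to $u\nabla_{\p_\alpha}$, and it commutes with $\tau_i$, $t'$ and $u$. Hence $\Psi$ is $\n$-adically continuous and $\cO[[u]]$-linear. Modulo $u$ it is the multiplication by a unit of $\cR=\Jac(F)$, so it is an isomorphism. Finally, $EF-F=-\sum_i a_i^{-1}x_i\p_{x_i}F$ gives
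\begin{align*}
\nabla_{u\p_u+E}\Psi(g)&=\Big[\Big((u\p_u+E)(gv)+\sum_i a_i^{-1}\p_{x_i}(x_igv)\Big)d\bx\Big]\\
&=\Psi(\widetilde Eg+r_0g),
\end{align*}
where $r_0:=\kappa+\sum_i1/a_i$.
\end{proof}

\subsection{Normal form}\label{ss:normal}
It remains to transform $F$ into $F_A$.

We first check that $F|_{\bx=\mathbf 0}\in\Lambda$. Write $E=\epsilon(\xi)$ with $\epsilon\in\Lambda[\bx]$ of weight $1$. By Proposition~\ref{prop:fourier}\,(ii), we have $S_0+\sum_i\phi_ix_i=\epsilon|_{\tau=\phi}$. Now put $\bx=\mathbf 0$, and note that $\phi_i|_{\bx=\mathbf 0}\in\Lambda$ by \eqref{eq:phi}.

Integrating $\p_{x_i}F=\tau_i-\phi_i$, we see that $F$ is a homogeneous series of weight $1$, independent of $q$, and that
\begin{equation}\label{eq:induction}
F=F_A(\bx;\bs,s_\mu)+O(Q^m),\qquad s_\mu=Q(1+O(Q))
\end{equation}
holds for $m=1$ and suitable homogeneous $s_1,s_{i,j},s_\mu\in\Lambda$.

Assume \eqref{eq:induction} for some $m\ge1$. Modulo $Q^{m+1}$, the remainder is a finite sum of terms $\varepsilon P$, where $\varepsilon\in Q^m\CC[\bt]$ and $P$ is a monomial in $\bx$. Up to a permutation of the indices, each such term is removed by one of the following operations.
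\begin{enumerate}
\item If $P=x_1^k$ with $k>a_1$, substitute $(\lambda x_1,\lambda^{-1}x_2)$ for $(x_1,x_2)$, where $\lambda:=1-\varepsilon x_1^{k-a_1}/a_1$.
\item If $P=x_1^{a_1}$, substitute $\lambda x_1$ for $x_1$ and replace $s_\mu$ by $s_\mu/\lambda$, where $\lambda:=1-\varepsilon/a_1$.
\item If $P=x_1^k$ with $k<a_1$, add $\varepsilon$ to $s_{1,k}$ (to $s_1$ if $k=0$).
\item If $x_2x_3$ divides $P$, substitute $x_1+s_\mu\varepsilon P/(x_2x_3)$ for $x_1$.
\end{enumerate}
Modulo $Q^{m+1}$, the first two operations create only lower powers of $x_1$ and multiples of $x_1x_2$, and the last two create nothing. So finitely many operations give \eqref{eq:induction} for $m+1$.

In the limit we obtain a homogeneous substitution $x_i\mapsto x_i+O(Q)$ which turns $F$ into $F_A(\bx;\bs,s_\mu)$. It has an inverse of the same form, so it is a change of coordinates of $\cO[[\bx]]$ over $\cO$. By homogeneity,
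\begin{equation}\label{eq:axis}
(\bs,s_\mu)=(\mathbf 0,Q)\quad\text{at }\bt=\mathbf 0 .
\end{equation}
The Kodaira--Spencer map of $F$ is bijective and factors through the differential of $t\mapsto(\bs,s_\mu)$. Hence this differential is invertible at the base point. Theorem~\ref{thm:GM} now follows from Proposition~\ref{prop:fourier}.\qed

\section{Mirror Symmetry}

\subsection{Mirror isomorphism}

\begin{thm}\label{thm:mirror}
Assume that $\chi_A<0$. For every $q\ne0$, the potential $\cF$ and the series of Theorem~\ref{thm:GM} converge near $(\bt,Q)=(\mathbf 0,q)$. The map $(\bt,Q)\mapsto(\bs,s_\mu)$ is there an isomorphism from the Frobenius manifold of $\PP^1_A$ to that of the pair $(f_A,\zeta_A)$. The same series define a biholomorphism near the origin, which takes $\{Q=0\}$ to $\{s_\mu=0\}$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:GM}\,(i), the products, units and Euler vector fields agree formally. By Propositions~\ref{prop:flat} and~\ref{prop:metric} below, so do the flat structures and the metrics. Thus the $t_\alpha$ are flat coordinates of the holomorphic Frobenius manifold $M$, and $\cF$ is its potential. This proves the convergence and the isomorphism.

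By homogeneity, convergence near $(\mathbf 0,q)$ implies convergence for small $\bt$ and $|Q|\le|q|$. The Jacobian determinant of $(\bt,Q)\mapsto(\bs,s_\mu)$ has weight $0$, so it is constant along $\bt=\mathbf 0$. It is non-zero at $Q=q$, and hence at the origin. Since $s_\mu=Q(1+O(Q))$, the last statement follows.
\end{proof}

By the identity theorem, the isomorphism thus also holds on the complement of $\{s_\mu=0\}$ in a neighborhood of the origin, which is the domain considered in \cite{st}.

\subsection{Flat structure}
Let $\zeta$ be any primitive form. We identify $\cH^{(0)}_{F_A}$ with $\cT[[u]]$ by Theorem~\ref{thm:GM}. Let $V\subset H[[u]]$ be the $\CC$-span of the values of $\omega_1,\dots,\omega_\mu$ at the base point.

\begin{lem}\label{lem:V}
We have $V=H$.
\end{lem}
\begin{proof}
By \eqref{eq:intertwine}, the operator $\theta:=\nabla_{u\p_u}$ acts on the fiber $H((u))$ by
\[
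\theta(u^k\p_\alpha)=(k+\wt\p_\alpha+r_0)\,u^k\p_\alpha-\chi_Au^{k-1}\,\p_\mu\circ\p_\alpha .
\]
By \eqref{eq:vanish}, $\p_\mu\circ\p_\alpha=0$ in this fiber unless $\p_\alpha=e$. So $\theta$ preserves the subspace $K_d\subset H((u))$ of weight $d$, and its only eigenvalue there is $d+r_0$.

By (a) and (c), $W:=V[u^{-1}]$ is a $\theta$-stable complement of $uH[[u]]$ in $H((u))$. Put $K:=\prod_{d\ge0}K_d$. Then $W\cap K$ is a $\theta$-stable complement of $uH[[u]]$ in $K$. It is finite dimensional, so it is the sum of its generalized eigenspaces $W\cap K_d$. Hence
\[
K_d=(W\cap K_d)\oplus(uH[[u]]\cap K_d),\qquad d\ge0 .
\]
For $d<1$ this says that $K_d\subset W$. For $d=1$ it says that $W\cap K_1$ is a $\theta$-stable line in $K_1=\CC ue\oplus\CC\p_\mu$. Since $\chi_A\ne0$, the only such line is $\CC\p_\mu$. Therefore $H\subset W\cap H[[u]]=V$, and the dimensions agree.
\end{proof}

\begin{prop}\label{prop:flat}
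The form $\zeta$ is a constant multiple of $e$, and the space of flat vector fields of $\eta_\zeta$ is $H$.
\end{prop}
\begin{proof}
Let $\sum_{k\ge0}Y_ku^k$ be the matrix over $\cO[[u]]$ whose columns express the $\omega_\alpha$ in the frame $(\p_\alpha)$. The matrices $C_\delta$ and $C'_\delta$ of $u\nabla_\delta$ in the frames $(\p_\alpha)$ and $(\omega_\alpha)$ do not depend on $u$, by \eqref{eq:intertwine} and (b). Hence
\[
\delta Y_k=Y_{k+1}C'_\delta-C_\delta Y_{k+1},\qquad k\ge0,\ \delta\in\cT .
\]
By Lemma~\ref{lem:V}, all $Y_k$ with $k\ge1$ vanish modulo $\m$. If they all vanish modulo $\m^n$, then so do their derivatives, and so they vanish modulo $\m^{n+1}$. Thus $Y_k=0$ for $k\ge1$, and $Y_0$ is constant. In other words, $\omega_\alpha\in H$.

Since $e$ is flat, $\zeta=u\nabla_e\zeta$ also lies in $H$. It is homogeneous by (d). It is invertible for $\circ$, because the $\omega_\alpha=\delta_\alpha\circ\zeta$ form a basis. By \eqref{eq:vanish} its weight is therefore $0$. So $\zeta=ce$ with $c\ne0$, and $\delta_\alpha=c^{-1}\omega_\alpha\in H$.
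\end{proof}

\subsection{Metric}

\begin{prop}\label{prop:metric}
We have $\eta_{\zeta_A}=\eta$.
\end{prop}
\begin{proof}
Both metrics are invariant under $\circ$. So it suffices to show that $\vartheta:=\eta_{\zeta_A}(e,\cdot)$ equals $\eta(e,\cdot)=dt_\mu$. By Proposition~\ref{prop:flat}, $\vartheta$ is a constant linear combination of the $dt_\alpha$. It is an eigenvector of $\Lie_E$, and among the eigenvectors $dt_\alpha$ only $dt_\mu$ has the eigenvalue $0$. Hence we need only show that $\vartheta(\p_\mu)=1$ at the base point.

In $\Jac(f_A)\simeq\cT/\m\cT$, each new coordinate $x_i$ of Subsection~\ref{ss:normal} is represented by an element of $H\otimes\Lambda$ of weight $1/a_i$. By \eqref{eq:vanish}, all monomials of weight greater than $1$ vanish in $\Jac(f_A)$. So the maximal ideal annihilates $y:=q^{-1}x_1x_2x_3=a_ix_i^{a_i}$. Also $\prod_ix_i^{a_i-2}=0$, since its weight is $1-2\chi_A$. The Hessian of $f_A$ is therefore
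\[
\prod_ia_i(a_i-1)x_i^{a_i-2}-2q^{-3}x_1x_2x_3-q^{-2}\sum_ia_i(a_i-1)x_i^{a_i}=-\mu\,q^{-2}y .
\]
The residue of the Hessian is the Milnor number $\mu$, so the residue of $y$ is $-q^2$. By \eqref{eq:axis}, $\p_\mu F_A=y$ at the base point. Now \eqref{eq:metric} gives $\vartheta(\p_\mu)=q^2g(0)^2=1$.
\end{proof}

\begin{rem}\label{rem:norm}
In \cite{st} the normalization is written as $\zeta_A|_{\bs=\mathbf 0}=[s_\mu^{-1}d\bx]$. This should be read up to terms of higher order, as in Definition~\ref{def:zeta}. Indeed, along $\bs=\mathbf 0$ we have $\nabla_{\p_\mu}^2\zeta_A=0$, by Proposition~\ref{prop:flat} and \eqref{eq:vanish}. On the other hand, let $c_n(g)$ be the coefficient of $(x_1x_2x_3)^n$ in $g\exp(\sum_ix_i^{a_i}/u)$. Then $[g\,s_\mu^{-1}d\bx]\mapsto\sum_nn!\,(s_\mu u)^nc_n(g)$ is a horizontal linear form along $\bs=\mathbf 0$. For $g=1$ its value is
\[
\sum_{a_1,a_2,a_3\,\mid\, n}\frac{n!}{\prod_i(n/a_i)!}\,s_\mu^n\,u^{-n\chi_A},
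\]
which is not annihilated by $\p_\mu^2$. This remark is not used in the proofs.
\end{rem}

\end{document}
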